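\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{remindermain}{Reminder of Theorem~\ref{thm:hyperclique}}
\newtheorem*{remindercount}{Reminder of Theorem~\ref{thm:count}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Finding Hypercliques by Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Alman, Li, Pant, Pratt and Williams that the $k$-hyperclique polynomial has uniform arithmetic circuits of size $O(n^{k-\eps_k})$. We add up many instances factor by factor, evaluate the result once by brute force, and subtract the cross terms, which are $(k-1)$-hyperclique instances. This is Pan's trilinear aggregation, with a greedy binary code deciding how the instances are overlaid. The proof uses neither fast matrix multiplication nor the Baur--Strassen theorem.

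It also strengthens the theorem in two ways.
\begin{itemize}
\item The saving is $\eps_k=20^{2-k}$, in place of $2^{-\Theta(2^k)}$.
\item The circuits do not need the constant $1/2$, so they work over every commutative ring.
\end{itemize}
\end{abstract}

\section{Introduction}

The triangles of a graph can be counted polynomially faster than by trying all triples of vertices, because counting them reduces to matrix multiplication~\cite{IR78,Str69}. Until very recently, nothing comparable was known for hypergraphs. A \emph{$k$-hyperclique} in a $(k-1)$-uniform hypergraph is a set of $k$ vertices all of whose $(k-1)$-subsets are hyperedges. Lincoln, Vassilevska Williams and Williams~\cite{LVW18} conjectured that brute force is essentially the best way to look for one.

\begin{hypothesis}[$k$-Hyperclique Hypothesis]
If $k\ge4$, then deciding whether a $(k-1)$-uniform hypergraph on $n$ vertices has a $k$-hyperclique takes $n^{k-o(1)}$ time.
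\end{hypothesis}

Three papers refuted this in November 2026. Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26} and Fischer~\cite{Fis26} did so for every $k$, and Chan, Itakura, Ma and Yu~\cite{CIMY26} did so for $k=4$. All three evaluate the hyperclique polynomial $\Delta^{(k)}_n$, defined in Section~\ref{sec:hc}.

\paragraph{Our Results.} We give a simpler proof of the main theorem of~\cite{ALPPW26}, in the following stronger form.

\begin{theorem}\label{thm:hyperclique}
Fix $k\ge3$ and let $\eps_k=20^{2-k}$. Then $\Delta^{(k)}_n$ has arithmetic circuits of size $O(n^{k-\eps_k})$ that use only $+$, $-$, $\times$ and the constant $0$. A single algorithm, on input $(1^n,1^k)$, prints these circuits in $n^{k-\eps_k}\polylog n$ time.
\end{theorem}

This contains \cite[Theorem~1]{ALPPW26}, where the saving is $2^{-\Theta(2^k)}$ and the constants lie in $\mathbb Z[1/2]$. The algorithmic consequences inherit the larger saving (Section~\ref{sec:apps}). The basic one is the following.

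\begin{theorem}\label{thm:count}
For fixed $k\ge3$, the $k$-hypercliques of a $(k-1)$-uniform hypergraph on $n$ vertices can be counted deterministically in $n^{k-\eps_k}\polylog n$ time.
\end{theorem}

\paragraph{Comparison with the earlier proofs.}
Alman et al.~\cite{ALPPW26} expand the identity operator in partial transposes and cut the expansion into a high-degree and a low-degree part. For the low-degree part they pass to an eigenbasis, partition a sparse graph into bicliques, and apply fast matrix multiplication and the Baur--Strassen theorem~\cite{BS83}.

Fischer~\cite{Fis26} applies the same basic swap identity recursively, to an auxiliary polynomial with matrix-valued entries and five size parameters. For $k=4$ he evaluates each leaf by the better of two algorithms based on fast matrix multiplication, and bounds the total with a potential function. For larger $k$ he generalizes the auxiliary polynomial again and runs this recursion inside an induction on $k$.

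Chan et al.~\cite{CIMY26} give two proofs for $k=4$. One uses Behrend sets and anticommuting matrices, and the other uses the Walsh--Hadamard transform. Both need the 2026 bounds for rectangular matrix multiplication.

The proof here expands one product of sums, in equation~\eqref{eq:identity}, and applies induction on $k$ to the unwanted terms. Its only other ingredient is the greedy construction of a binary code. The induction starts at the trivial case $k=2$, so even the subcubic bound for triangles is a conclusion and not an input. Sections~\ref{sec:prelim} and~\ref{sec:main} contain the whole proof, and it relies on no outside result.

\subsection{The algebraic approach to hyperclique}\label{sec:hc}

For $\alpha\in[n]^k$, write $\alpha_{-s}$ for $\alpha$ with its $s$-th entry deleted. Following~\cite{ALPPW26}, the \emph{hyperclique polynomial} in the variables $X=(x^{(s)}_\beta: s\in[k],\ \beta\in[n]^{k-1})$ is
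\[
\Delta^{(k)}_n(X)=\sum_{\alpha\in[n]^k}\ \prod_{s=1}^k x^{(s)}_{\alpha_{-s}}.
\]
Thus an \emph{instance} of $\Delta^{(k)}_n$ is any sum $\sum_{\alpha}f_1(\alpha)\cdots f_k(\alpha)$ in which $f_s$ does not depend on $\alpha_s$. For $k=2$ the sum factors as $(\sum_j x^{(1)}_j)(\sum_i x^{(2)}_i)$, and $O(n)$ gates suffice.

\subsection{Two instances at once}\label{sec:two}

This subsection and the next are motivation. Take two instances, with factors $f_s$ and $f'_s$. Rename the summation indices of the second cyclically, so that $f'_s$ omits $\alpha_{s+1}$ (subscripts modulo $k$), and consider
\[
\sum_{\alpha\in[n]^k}\ \prod_{s=1}^k\bigl(f_s(\alpha)+f'_s(\alpha)\bigr).
\]
This sum has only $n^k$ terms, yet it expands into both instances, plus $2^k-2$ cross terms. In each cross term, some primed factor $f'_s$ is cyclically followed by an unprimed factor $f_{s+1}$. These two omit the \emph{same} index $\alpha_{s+1}$, so $n^{k-1}$ multiplications merge them into one factor. After all such merges, at most $k-1$ factors remain. The cross term is then a sum of $n$ instances of $\Delta^{(k-1)}_n$, which is cheap by induction.

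For $k=3$ this is Pan's \emph{trilinear aggregation}~\cite{Pan78,Pan14}, which bounds tensor rank. For $k\ge4$ the tensor rank of $\Delta^{(k)}_n$ is $n^k$~\cite{LVW18}. That is no obstacle, since we only need the cross terms to have small circuits.

\subsection{Circuit construction}

For a polynomial saving we must aggregate $g=n^{\Omega(1)}$ instances. This raises two issues.

First, there are only $k$ cyclic renamings. So we write the indices in binary and decide separately, for each bit position, whether to rotate it. Each instance takes these decisions from its own codeword. Distinct codewords are far apart, so every cross term still has two factors that omit $b=\Omega(\log n)$ common bits. Induction then saves a factor $2^{\eps b}$ on each cross term. The cross terms fall into $O(g^2)$ groups, so we can afford $g\approx2^{\eps b/2}$.

Second, adding up $g$ factors at every point would cost as much as solving all $g$ instances. So we reserve $b$ bit positions that no instance rotates. The $s$-th factors of all instances then omit $b$ common bits, and their sum is cheaper to compute by a factor $2^b\ge g$.

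\begin{remark}[Sources of the ideas]
Aggregation is due to Pan. Induction on $k$ appears in~\cite{ALPPW26,Fis26}. The observation that moving digits between indices lets two factors merge, leaving a $(k-1)$-hyperclique instance, is the high-degree step of~\cite[Section~3.2]{ALPPW26}, and Lemma~\ref{lem:cross} is a version of it. Letting an error-correcting code choose which digits to exchange is borrowed from the induced matchings of Alon, Moitra and Sudakov~\cite{AMS12}. The requirement that every mixed choice of factors produce an overlap is akin to the uniquely solvable puzzles of~\cite{CKSU05}. Our contribution is to aggregate all $k$ factors along a code. The part that does not reduce to $k-1$ is then small enough for brute force.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Gates have fan-in two, logarithms are to base $2$, and running times refer to a random access machine. Implied constants may depend on $k$.

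We need one combinatorial fact, a form of the Gilbert--Varshamov bound~\cite{Gil52}.

\begin{lemma}\label{lem:code}
For every integer $b\ge1$, one can find in $2^{8b}\poly(b)$ time a set of at least $2^{b/2}$ vectors in $\{0,1\}^{9b}$, called codewords, such that
\begin{enumerate}
\item every codeword is $0$ in the last $b$ positions, and
\item for any distinct codewords $c,c'$, at least $b$ positions $p$ have $c_p=1$ and $c'_p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scan $\{0,1\}^{4b}$, keeping each word whose Hamming distance from all previously kept words exceeds $b$. The balls of radius $b$ around the kept words cover all $16^b$ words, and each ball has size
\[
\sum_{i\le b}\binom{4b}{i}\le 3^b\sum_{i=0}^{4b}\binom{4b}{i}3^{-i}=(256/27)^b.
\]
So at least $(27/16)^b\ge2^{b/2}$ words are kept. Turn each kept word $w$ into the codeword $(w,\overline w,0^b)$, where $\overline w$ is the bitwise complement. Each position where two words differ gives one position, in the first block or the second, with $c_p=1$ and $c'_p=0$.
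\end{proof}

\section{Small arithmetic circuits for \texorpdfstring{$\Delta^{(k)}_n$}{the hyperclique polynomial}}\label{sec:main}

We prove the following step from $k-1$ to $k$.

\begin{theorem}\label{thm:step}
Let $k\ge3$ and $0<\eps\le1$. If $\Delta^{(k-1)}_n$ has circuits of size $O(n^{k-1-\eps})$, then $\Delta^{(k)}_n$ has circuits of size $O(n^{k-\eps/20})$.
\end{theorem}

Iterating it from $k=2$ will give the main theorem.

\begin{remindermain}
Fix $k\ge3$ and let $\eps_k=20^{2-k}$. Then $\Delta^{(k)}_n$ has arithmetic circuits of size $O(n^{k-\eps_k})$ that use only $+$, $-$, $\times$ and the constant $0$. A single algorithm, on input $(1^n,1^k)$, prints these circuits in $n^{k-\eps_k}\polylog n$ time.
\end{remindermain}

\subsection{Setup}

Assume the hypothesis of Theorem~\ref{thm:step}. For an integer $b\ge1$, put
\[
d=9b,\qquad m=2^d,\qquad g=2^{\lfloor\eps b/2\rfloor},
\]
and let $C$ be a set of $g$ codewords from Lemma~\ref{lem:code}. Suppose we have $g$ inputs $X_c=(x^{(s)}_{c,\beta})$ to $\Delta^{(k)}_m$, one for each $c\in C$. We will compute $\sum_{c\in C}\Delta^{(k)}_m(X_c)$ with $O(m^k)$ gates, which is the brute-force cost of a single instance.

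Identify $[m]$ with $\{0,1\}^d$. A point $y\in[m]^k$ is then a $k\times d$ matrix of bits. We call its positions $(s,p)$ \emph{cells}, and read row numbers modulo $k$. A \emph{table} is a function of $y$ whose values are polynomials in the inputs. It \emph{ignores} a set of cells if its value does not depend on the bits in those cells. To compute a table that ignores $b$ cells, it is enough to compute $m^k2^{-b}$ values.

Let $\rho_c$ rotate the columns selected by $c$, that is, $(\rho_cy)_{s,p}=y_{s+c_p,\,p}$. Define the tables
\[
f_{s,c}(y)=x^{(s)}_{c,\,(\rho_cy)_{-s}}\qquad\text{and}\qquad F_s=\sum_{c\in C}f_{s,c}.
\]
The values of $f_{s,c}$ are inputs, so they cost no gates. Since $\rho_c$ is a bijection of $[m]^k$, we have $\Delta^{(k)}_m(X_c)=\sum_y f_{1,c}(y)\cdots f_{k,c}(y)$. Since $f_{s,c}$ does not read row $s$ of $\rho_cy$,
\begin{equation}\label{eq:ignore}
f_{s,c}\ \text{ ignores the cells }\ (s+c_p,\,p),\quad p\in[d].
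\end{equation}
Let $K_s$ consist of the last $b$ cells of row $s$. Every codeword ends in $b$ zeros, so every $f_{s,c}$ ignores $K_s$, and therefore so does $F_s$.

Now expand $F_1\cdots F_k$ into the terms $f_{1,c^1}\cdots f_{k,c^k}$, where $c^1,\dots,c^k\in C$. Either all $k$ codewords are equal, or there is a first $s$ with $c^s\ne c^{s+1}$. Grouping the terms accordingly gives
\begin{equation}\label{eq:identity}
F_1\cdots F_k=\sum_{c\in C}f_{1,c}\cdots f_{k,c}\;+\;\sum_{s=1}^{k-1}\ \sum_{\substack{c,c'\in C\\ c\ne c'}}\ \underbrace{f_{1,c}\cdots f_{s,c}\;f_{s+1,c'}\;F_{s+2}\cdots F_k}_{E_{s,c,c'}}.
\end{equation}
Summed over $y$, the first term on the right is the quantity we want. It remains to sum the \emph{aggregate} $F_1\cdots F_k$ and the \emph{cross terms} $E_{s,c,c'}$.

\subsection{The aggregate}

\begin{lemma}\label{lem:aggregate}
The tables $F_1,\dots,F_k$ and the sum $\sum_yF_1(y)\cdots F_k(y)$ can be computed with $O(m^k)$ gates.
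\end{lemma}

\begin{proof}
As $F_s$ ignores $K_s$, computing it takes at most $g\cdot m^k2^{-b}\le m^k$ additions. Then evaluate the sum over $y$ term by term.
\end{proof}

\subsection{The cross terms}

\begin{lemma}\label{lem:cross}
Given $F_1,\dots,F_k$, each sum $\sum_yE_{s,c,c'}(y)$ can be computed with $O(m^k2^{-\eps b})$ further gates.
\end{lemma}

\begin{proof}
Choose $b$ positions $p$ with $c_p=1$ and $c'_p=0$, and let $D$ be the set of the corresponding cells $(s+1,p)$. By~\eqref{eq:ignore}, both $f_{s,c}$ and $f_{s+1,c'}$ ignore $D$. So their product $h$ ignores $D$, and we compute it with $m^k2^{-b}\le m^k2^{-\eps b}$ multiplications. Now $E_{s,c,c'}$ is the product of the $k-1$ tables
\[
f_{1,c},\ \dots,\ f_{s-1,c},\quad h,\quad F_{s+2},\ \dots,\ F_k,
\]
which respectively ignore
\[
K_1,\ \dots,\ K_{s-1},\quad D,\quad K_{s+2},\ \dots,\ K_k.
\]
These sets have $b$ cells each, and they are disjoint because they lie in different rows.

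Fix the bits outside these sets, and read the bits inside each set as an index in $[2^b]$. There are $k-1$ indices and $k-1$ tables, and the $j$-th table does not depend on the $j$-th index. So the sum over these indices is an instance of $\Delta^{(k-1)}_{2^b}$, which costs $O(2^{(k-1-\eps)b})$ gates by hypothesis. Adding up over the $m^k2^{-(k-1)b}$ ways to fix the other bits gives $O(m^k2^{-\eps b})$ gates in all.
\end{proof}

\subsection{The final circuit}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Equation~\eqref{eq:identity} has fewer than $kg^2\le k2^{\eps b}$ cross terms. By Lemmas~\ref{lem:aggregate} and~\ref{lem:cross}, the sum of any $g$ instances of $\Delta^{(k)}_m$ therefore costs $O(m^k)$ gates.

For $n<2^{10}$ use brute force. Otherwise take $b=\lfloor(\log n)/10\rfloor$, so that $n/m\ge2^b\ge g$ and $g\ge n^{\eps/20}/4$. Cut $[n]$ into $\lceil n/m\rceil$ intervals of length $m$, padding the inputs with zeros. This writes $\Delta^{(k)}_n$ as a sum of $\lceil n/m\rceil^k\ge g$ instances of $\Delta^{(k)}_m$, one for each $k$-tuple of intervals. Process them in batches of $g$, filling the last batch with zero instances, and add the results. The number of gates is
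\[
O\!\left(\frac{(n/m)^k}{g}\cdot m^k\right)=O(n^k/g)=O(n^{k-\eps/20}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperclique}]
The polynomial $\Delta^{(2)}_n$ has circuits of size $O(n)$, so we start from $\eps_2=1$. Theorem~\ref{thm:step} then gives $\eps_k=\eps_{k-1}/20=20^{2-k}$. The construction only adds, subtracts, multiplies and pads with zeros.

To print the circuit, first find the code, in $2^{8b}\poly(b)\le n\polylog n$ time. Next build the circuit for $\Delta^{(k-1)}_{2^b}$ by one recursive call, and copy it wherever Lemma~\ref{lem:cross} needs it. The rest consists of the loops described above. In them, each operand of a gate is located by permuting or fixing some of the $O(\log n)$ bits of an index. In particular, the tables $f_{s,c}$ are never written out. This takes $\polylog n$ time per gate.
\end{proof}

\begin{remark}
The constants were chosen for convenience, and fast matrix multiplication can be used to improve them. For example, let $k=4$ and grant the recently announced bound $\omega\le9/4$~\cite{Ope26}, which allows $\eps=0.749$ for circuits over $\mathbb C$. Run the greedy scan on words of length $\ell=\lceil3.3b\rceil$. It keeps at least $2^{\ell(1-H(b/\ell))}\ge2^{0.379b}\ge g$ words, where $H$ is the binary entropy, and now $d=2\ell+b\le7.6b+2$. With $b=\lfloor(\log n)/7.7\rfloor$ and $n$ large, there are still at least $2^{0.4b-8}\ge g$ small instances. The circuit then has size $O(n^4/g)=O(n^{3.952})$. For comparison, the algorithm of~\cite{CIMY26} runs in $O(n^{3.957})$ time.
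\end{remark}

\section{Applications}\label{sec:apps}

The reductions below are the ones used in~\cite[Section~4]{ALPPW26}. Only the value of $\eps_k$ is new.

\subsection{Counting hypercliques}

\begin{remindercount}
For fixed $k\ge3$, the $k$-hypercliques of a $(k-1)$-uniform hypergraph on $n$ vertices can be counted deterministically in $n^{k-\eps_k}\polylog n$ time.
\end{remindercount}

\begin{proof}
Set $x^{(s)}_\beta=1$ if the entries of $\beta$ are distinct and form a hyperedge, and $x^{(s)}_\beta=0$ otherwise. Then $\Delta^{(k)}_n$ counts each hyperclique once for each of its $k!$ orderings. Its value lies between $0$ and $n^k$, so we may evaluate the circuit of Theorem~\ref{thm:hyperclique} modulo $n^k+1$, in $\polylog n$ time per gate.
\end{proof}

\subsection{Max-\texorpdfstring{$k$}{k}-SAT and arithmetic progressions}

Let $T_k(N)$ be the time needed to detect a $k$-hyperclique in a $(k-1)$-uniform hypergraph on $N$ vertices, and let $O^*$ hide factors polynomial in the input length. By \cite[Lemma~9.1 and Theorem~C.1]{LVW18}, Max-$k$-SAT on $n$ variables can be solved in time
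\[
O^*\bigl(T_{k+1}((k+1)2^{n/(k+1)})+2^{kn/(k+1)}\bigr).
\]
By Theorem~\ref{thm:count}, this is $O^*(2^{(1-\delta_k)n})$ with $\delta_k=20^{1-k}/(k+1)$.

By \cite[Lemma~5.7]{DFG26}, a nontrivial $k$-term arithmetic progression in a subset of $\{0,\dots,n\}$ can be detected in $O(T_k(n^{2/k}))$ time. By Theorem~\ref{thm:count}, this is $n^{2-2\eps_k/k}\polylog n$.

\section{AI methodology and background}

The proof and the text were produced by Claude, an AI system, in response to a request for a simpler proof of the main theorem of~\cite{ALPPW26}. The argument has not been checked by a proof assistant.

\end{document}
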